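\documentclass[a4paper,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\loc}{\texttt{locus}}
\newcommand{\occ}{\textnormal{occ}}
\newcommand{\SA}{\mathit{SA}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple Optimal Index for Top-$k$ Close Consecutive Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two occurrences of a pattern in a string are consecutive if no third occurrence lies between them. We consider the problem of indexing a string of length $n$ so that, for any pattern of length $m$ and any $k$, the $k$ closest pairs of consecutive occurrences can be reported quickly. Bille, G{\o}rtz, Pedersen, Rotenberg, and Steiner gave three data structures for this problem: one with $O(n\log n)$ space and $O(m+k)$ query time, and two with $O(n/\epsilon)$ space and query times $O(m+k^{1+\epsilon})$ and $O(m+k\log^{1+\epsilon}n)$. We give a short proof of all three bounds by means of a single data structure with $O(n)$ space and $O(m+k)$ query time. This also answers their main open question. The proof needs no persistence, tree clustering, or range successor queries. Its main idea is to keep pairs that have stopped being consecutive, since these never make up more than half of the closest pairs.
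\end{abstract}

{\small\textbf{\textit{Keywords---}} String indexing, consecutive occurrences, top-$k$ queries}

\section{Introduction}

An index for a string $S$ is a data structure that finds the \emph{occurrences} of a query pattern $P$, that is, the positions of $S$ at which a copy of $P$ begins. Often only the places where the pattern repeats within a short span are of interest. A pair $(i,j)$ of occurrences with $i<j$ is a \emph{consecutive occurrence} if $j$ is the first occurrence after $i$. Its \emph{distance} is $j-i$. A \emph{top-$k$ close consecutive occurrences query} consists of $P$ and an integer $k>0$. It asks for $k$ consecutive occurrences of $P$ of smallest distance, or for all of them if there are fewer than $k$. Ties may be broken arbitrarily. For example, the consecutive occurrences of \texttt{AB} in \texttt{ABAABABAAB} are $(0,3)$, $(3,5)$, and $(5,8)$, and the answer for $k=1$ is $(3,5)$.

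Bille, G{\o}rtz, Pedersen, Rotenberg, and Steiner~\cite{BGPRS} introduced the problem of indexing $S$ for these queries under the name \textsc{Sitcco}. In this paper we give a simpler proof of their main theorem, in a stronger form.

\subsection{Results and Techniques}

Write $n=|S|$ and $m=|P|$. Theorem~1 of Bille et al.~\cite{BGPRS} states that, for any $0<\epsilon\le 1$, the problem can be solved with
\begin{enumerate}[(i)]
\item $O(n\log n)$ space and $O(m+k)$ query time,
\item $O(n/\epsilon)$ space and $O(m+k^{1+\epsilon})$ query time, or
\item $O(n/\epsilon)$ space and $O(m+k\log^{1+\epsilon}n)$ query time.
\end{enumerate}
Each bound has its own construction. The first reduces the problem to line segment intersection and uses partially persistent lists. The second places such structures in a recursive cluster decomposition of the suffix tree and compresses each of them to rank space. The third uses $\log n$ cluster decompositions and an orthogonal range successor structure. We prove the following.

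\begin{theorem}\label{thm:main}
Every string of length $n$ has an index of $O(n)$ words that answers top-$k$ close consecutive occurrences queries for patterns of length $m$ in $O(m+k)$ worst-case time.
\end{theorem}

Theorem~\ref{thm:main} implies (i), (ii), and (iii), with constants independent of $\epsilon$. Whether linear space and optimal query time can be achieved together was the first open problem in~\cite{BGPRS}. Besides radix sort, we use three standard tools: suffix trees, linear time selection, and sorted range reporting in an array. The proofs of (ii) and (iii) in~\cite{BGPRS} use all three as well.

The obstacle in this problem is that pairs both appear and disappear as we move up the suffix tree, because a new occurrence can split an old pair. Our main observation is that the disappearances can be ignored. If we keep every pair that ever appears on a heavy path, then the $2k$ closest pairs still include the $k$ closest unsplit ones. A query thus asks for the smallest entries in a range of an ordinary array, and this already gives~(i).

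For linear space, we cut the sorted list of pairs appearing at each node into groups of sizes $1,2,4,\dots$, and keep only the first pair of each group in the array. There are $O(n)$ groups. A large group is stored as a set of left endpoints and a set of right endpoints, and its pairs are recovered by sorting. The lengths of these encodings telescope to $O(n\log n)$ bits.

\subsection{Related Work}

Navarro and Thankachan~\cite{NT} used heavy paths to represent all consecutive occurrences by $O(n\log n)$ line segments, in order to report those with distance in a query interval. Akram and Saxena~\cite{AS} gave a simplified data structure for bound~(i), and Akram and Mieno~\cite{AM} extended their segment-based approach to queries within a substring. Radoszewski~\cite{Rad} obtained linear space and optimal time for reporting \emph{overlapping} consecutive occurrences of bounded distance. Bals et al.~\cite{BCLPV} and Pissis and Thankachan~\cite{PT} gave small indexes for \emph{counting} consecutive occurrences when the distance bounds are fixed in advance.

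Several of our ingredients come from earlier work. Following pairs along heavy paths and charging them to light subtrees (Lemma~\ref{lem:new}) is from~\cite{NT,BGPRS}. Bille et al.~\cite[Sections~4, 6, and~7]{BGPRS} also use the fact that splitting a pair creates closer pairs, and they store positions as suffix array offsets. Lemma~\ref{lem:sums}(a) is the extended smaller-half trick; see Brodal et al.~\cite{BLPS}. Radix sorting by local ranks at doubly exponential scales (Lemma~\ref{lem:sort}) is an idea from sorted range reporting~\cite{BFGL}. Our code for sets is Golomb's~\cite{Gol}, and sampling sorted lists at geometrically growing ranks goes back to Frederickson and Johnson~\cite{FJ}. We prove each of these ingredients in the form we need. Our contribution is the reduction in Lemma~\ref{lem:filter} and the compressed representation that it makes possible.

\subsection{Outline}

Section~\ref{sec:prelims} fixes notation and states the tools. Section~\ref{sec:simple} gives the reduction to an array and derives bound~(i). Section~\ref{sec:linear} compresses the array and proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats sorted output and queries with a distance bound.

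\section{Preliminaries}\label{sec:prelims}

We work on a word RAM with $\Theta(\log n)$-bit words, and characters fit in a word. Space is counted in words unless we say bits, and logarithms are binary. We assume that $S=S[0]\cdots S[n-1]$, with $n\ge2$, ends in a sentinel that appears nowhere else.

The \emph{suffix tree}~\cite{Wei} of $S$ has $n$ leaves, labeled by the positions of $S$. The labels in left-to-right order form the \emph{suffix array} $\SA$. With perfect hashing~\cite{FKS} the tree takes $O(n)$ space, and in $O(m)$ time it either shows that $P$ does not occur or finds a node $\loc(P)$ such that the leaves below it are labeled by exactly the occurrences of $P$. We may therefore assume that $P$ occurs.

By \emph{selection} we mean the algorithm of Blum et al.~\cite{BFPRT}, which finds the $q$ smallest elements of an unsorted list in time linear in the length of the list. We also use \emph{sorted range reporting}:

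\begin{lemma}[Brodal, Fagerberg, Greve, and L\'opez-Ortiz~\cite{BFGL}]\label{lem:range}
An array of word-sized integers can be stored in linear space so that, given a range of indices and an integer $q>0$, the $q$ smallest entries in the range (all of them, if there are fewer) are reported in increasing order in $O(q)$ time.
\end{lemma}

The lemma extends to any ordered entries with attached data. We replace each entry by its rank, breaking ties by index, and keep a table from ranks to entries.

\paragraph*{A binary tree}
We replace every suffix tree node with more than two children by a binary tree on the same children, in the same order. The result is a binary tree $T$ with $n$ leaves. Patterns are still searched for in the suffix tree, whose nodes point to their copies in $T$.

For a node $v$ of $T$, let $L(v)$ be the set of leaf labels below $v$, and let $n_v=|L(v)|$. These labels occupy a range of $\SA$, whose boundaries we store at $v$. Let $D(v)$ be the set of pairs $(i,j)$ such that $i\in L(v)$ and $j$ is the next larger element of $L(v)$. We order pairs by distance and break ties by left endpoint. The words \emph{smaller} and \emph{smallest}, applied to pairs, refer to this total order. Our task is to find the $k$ smallest pairs of $D(\loc(P))$. Throughout, the $q$ smallest elements of a set with fewer than $q$ elements are the whole set.

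\paragraph*{Heavy paths}
At each internal node $v$ we call a child with the most leaves \emph{heavy} and the other child \emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}~\cite{ST}, each ending in a leaf. Let $\ell_v$ be the number of leaves below the light child of $v$. Then $1\le\ell_v\le n_v/2$, and so $\log(n_v/\ell_v)\ge1$. All sums over $v$ range over the internal nodes.

\begin{lemma}\label{lem:sums}
\textnormal{(a)} $\sum_v \ell_v\log(n_v/\ell_v)\le n\log n$. \quad
\textnormal{(b)} For every $x>0$, at most $n/x$ nodes have $\ell_v\ge x$.
\end{lemma}
\begin{proof}
(a) Give the edge from a node $v$ to a child $u$ the length $\log(n_v/n_u)\ge0$. The lengths on each of the $n$ root-to-leaf paths telescope to $\log n$. The edge from $v$ to its light child has length $\log(n_v/\ell_v)$ and lies on $\ell_v$ of these paths.

(b) The nodes with $n_v\ge x$, if any, form a subtree $T'$ containing the root. The leaves of $T'$ have disjoint label sets, so there are at most $n/x$ of them. A node with $\ell_v\ge x$ has two children in $T'$, and a tree has fewer such nodes than leaves.
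\end{proof}

\section{A Simple $O(n\log n)$ Space Solution}\label{sec:simple}

In this section we reduce the problem to sorted range reporting. For a node $v$, let $v=v_0,v_1,\dots,v_t$ be the part of its heavy path from $v$ down to the leaf. Thus $L(v_0)\supset L(v_1)\supset\dots\supset L(v_t)$. We define the \emph{candidates} of $v$ and the \emph{new pairs} of $v$ as
\[
C(v)=D(v_0)\cup D(v_1)\cup\dots\cup D(v_t)
\qquad\text{and}\qquad
N(v)=D(v_0)\setminus D(v_1).
\]
For a leaf, both sets are empty.

\begin{lemma}\label{lem:new}
For every internal node $v$ we have $|N(v)|\le2\ell_v$, and $C(v)$ is the disjoint union of $N(v_0),\dots,N(v_t)$.
\end{lemma}
\begin{proof}
A pair of $D(v)$ with both endpoints in $L(v_1)$ belongs to $D(v_1)$. Hence each new pair has an endpoint below the light child. Each of these $\ell_v$ positions is an endpoint of at most two pairs of $D(v)$.

Now fix a candidate $(i,j)$. The condition $i,j\in L(v_r)$ holds for a prefix of the indices $r=0,\dots,t$. The condition that no element of $L(v_r)$ lies strictly between $i$ and $j$ holds for a suffix. So the indices with $(i,j)\in D(v_r)$ form an interval, which excludes $t$. The pair is new at the last index of this interval and at no other.
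\end{proof}

We call a candidate of $v$ \emph{split} if it is not in $D(v)$. The next lemma shows that split candidates are few and easy to recognize.

\begin{lemma}\label{lem:filter}
Given the $2k$ smallest pairs of $C(v)$ in any order, we can find the $k$ smallest pairs of $D(v)$ in $O(k)$ time, using a work array of $n$ words.
\end{lemma}
\begin{proof}
We first charge every split candidate $(i,j)$ to a smaller pair of $D(v)$. Let $r\ge1$ be the least index with $(i,j)\in D(v_r)$. Both $i$ and $j$ are in $L(v_{r-1})$ but are not consecutive there, so we can choose
\[
x\in L(v_{r-1})\setminus L(v_r)\qquad\text{with}\qquad i<x<j.
\]
Let $y\le j$ be the next element of $L(v)$ after $x$. We charge $(i,j)$ to the pair $(x,y)\in D(v)$, whose distance is strictly smaller. No pair is charged twice. Indeed, $x$ determines $r$ because the sets $L(v_r)$ are nested, and $(i,j)$ is the only pair of $D(v_r)$ that encloses $x$.

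Let $X$ be the given set. If $|X|<2k$, then $X=C(v)\supseteq D(v)$. Otherwise, the split pairs of $X$ are charged to distinct pairs of $X\cap D(v)$, so $|X\cap D(v)|\ge k$. Every pair of $D(v)$ outside $X$ is larger than all pairs in $X$. In both cases, then, $X$ contains the $k$ smallest pairs of $D(v)$.

It remains to remove the split pairs. All endpoints of candidates lie in $L(v)$. Hence, among the candidates with a given left endpoint $i$, the smallest is in $D(v)$ and all others are split. If $X$ contains any of them, it contains the smallest. We can thus compute $X\cap D(v)$ in three passes over the pairs $(i,j)\in X$, using a work array $Z$ with arbitrary initial contents. The first pass sets $Z[i]:=n$, the second sets $Z[i]:=\min(Z[i],j)$, and the third keeps the pairs with $Z[i]=j$. Finally, we select the $k$ smallest pairs that were kept.
\end{proof}

\subsection{Data Structure}

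We list the nodes of $T$ one heavy path at a time, each path from top to bottom, and concatenate their sets $N(v)$ into one array. By Lemma~\ref{lem:new}, each set $C(v)$ occupies a range of this array, without repetitions. We store the boundaries of this range at $v$, and we store the array using Lemma~\ref{lem:range}.

\paragraph*{Space analysis}
By Lemmas~\ref{lem:new} and~\ref{lem:sums}(a), the array has at most $\sum_v2\ell_v\le2n\log n$ entries. The trees and the work array take $O(n)$ space.

\subsection{Algorithm}

We find $v=\loc(P)$, report the $2k$ smallest entries in the range stored at $v$, and apply Lemma~\ref{lem:filter}.

\paragraph*{Correctness and time analysis}
The reported entries are the $2k$ smallest pairs of $C(v)$, as Lemma~\ref{lem:filter} requires. The search takes $O(m)$ time and the other two steps take $O(k)$ time. This proves bound~(i).

\section{A Linear Space Solution}\label{sec:linear}

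We now show how to retrieve the $2k$ smallest candidates from only $O(n)$ words. We will store subsets of $D(v)$ without recording which endpoints belong together. To restore the pairs we need to sort quickly within the suffix array range of $v$.

\begin{lemma}\label{lem:sort}
There are tables of $O(n)$ words with the following property. Given an internal node $v$ and at most $s$ indices in its suffix array range, we can sort the corresponding entries of $\SA$ in $O(s+\sqrt{n_v})$ time.
\end{lemma}
\begin{proof}
Let $W$ run through $2,4,16,256,\dots$, each value the square of the previous one, up to the first value that is at least $n$. For each $W$, take the windows of $\SA$ of length $2W$ that start at multiples of $W$, truncated at the end of the array. For each entry of each window, store its rank by value within that window, using $\log(2W)$ bits. An entry lies in at most two windows for each $W$. The values $\log W$ double and never exceed $2\log n$, so the tables take $O(n\log n)$ bits.

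The least $W\ge n_v$ satisfies $W\le n_v^2$, and one of its windows contains the range of $v$. We record this window at $v$, along with $\lceil\sqrt{n_v}\,\rceil$, in $O(1)$ words. To sort the given entries, we look up their ranks in the window. These are integers below $2n_v^2$, so five passes of radix sort in base $\lceil\sqrt{n_v}\,\rceil$ suffice.
\end{proof}

\begin{lemma}\label{lem:code}
Let $v$ be an internal node and let $s$ be an integer with $1\le s\le n_v$. Any set $G\subseteq D(v)$ of at most $s$ pairs can be encoded in $O(s\log(2n_v/s))$ bits plus $O(1)$ words. Using $\SA$ and the tables of Lemma~\ref{lem:sort}, it can be decoded in $O(s)$ time.
\end{lemma}
\begin{proof}
We represent each endpoint by its offset in the suffix array range of $v$. This is an integer below $n_v$, and one lookup in $\SA$ turns it back into a position. The $O(1)$ words hold $v$, $s$, $|G|$, and the field width used below.

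If $s\le\sqrt{n_v}$, we write down the two offsets of each pair. An offset takes $\lceil\log n_v\rceil\le2\log(2n_v/s)$ bits, and decoding is immediate.

If $s>\sqrt{n_v}$, we store two increasing lists: the offsets of the left endpoints and the offsets of the right endpoints. Let $b=\lceil\log(n_v/s)\rceil$. In each list we replace every offset by its difference $d$ from the previous one, or from $0$ for the first. We write $d$ as $\lfloor d/2^b\rfloor$ zeros, then a one, then the $b$ low bits of $d$. The differences sum to less than $n_v$, so the runs of zeros have total length at most $n_v/2^b\le s$. Each list therefore takes at most $s(b+2)=O(s\log(2n_v/s))$ bits. We can read it in $O(s)$ time by scanning the runs bit by bit and extracting each $b$-bit field in one step.

To decode $G$, we read both lists and sort each by text position. By Lemma~\ref{lem:sort} this takes $O(s+\sqrt{n_v})=O(s)$ time. The pairs of $D(v)$, viewed as intervals, have disjoint interiors. Hence the $r$th smallest left endpoint belongs with the $r$th smallest right endpoint, for every $r$.
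\end{proof}

\subsection{Data Structure}

For each internal node $v$, rank the pairs of $N(v)$ in increasing order, starting from $1$. For each $s=1,2,4,\dots$ with $s\le|N(v)|$, the pairs whose ranks lie in $[s,2s-1]$ form a \emph{group} of $v$. Its \emph{weight} is $s$, and its \emph{key} is its smallest pair, the one of rank $s$. The group has at most $s$ pairs, and $s\le2\ell_v\le n_v$. We encode it by Lemma~\ref{lem:code} with parameter $s$.

We build the array of Section~\ref{sec:simple}, but keep only the keys. Each key carries the weight of its group and a pointer to the encoding. For every node $v$, the groups of $v_0,\dots,v_t$ partition $C(v)$. Their keys are distinct and occupy a range of the array, whose boundaries we store at $v$. We store the array using Lemma~\ref{lem:range}. We also keep the trees, $\SA$, the tables of Lemma~\ref{lem:sort}, and the work array.

\paragraph*{Space analysis}
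A node with a group of weight $s$ has $\ell_v\ge s/2$. By Lemma~\ref{lem:sums}(b) there are at most $2n/s$ groups of weight $s$, and hence at most $4n$ groups in all. So everything takes $O(n)$ words, except possibly the bit strings of Lemma~\ref{lem:code}.

To bound these, fix $v$. The weights of its groups are distinct powers of two, none above $2\ell_v$. Each interval $(\ell_v/2^e,\,2\ell_v/2^e]$, for $e=0,1,2,\dots$, contains at most one of them. Summing over the weights $s$ gives
\[
\sum_s s\log\frac{2n_v}{s}
\;\le\;\sum_{e\ge0}\frac{2\ell_v}{2^e}\Bigl(e+1+\log\frac{n_v}{\ell_v}\Bigr)
\;=\;8\ell_v+4\ell_v\log\frac{n_v}{\ell_v}
\;\le\;12\,\ell_v\log\frac{n_v}{\ell_v}.
\]
By Lemma~\ref{lem:sums}(a), the bit strings of all nodes together take $O(n\log n)$ bits, which is $O(n)$ words.

\subsection{Algorithm}

A query $(P,k)$ is answered in three steps.
\begin{enumerate}
\item Find $v=\loc(P)$, and report the $4k$ smallest keys in its range in increasing order.
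\item Decode the groups of these keys in that order. Stop as soon as the decoded groups have total weight at least $4k$, or when no key is left.
\item Select the $2k$ smallest decoded pairs, and apply Lemma~\ref{lem:filter} to them.
\end{enumerate}
The keys of any one node increase with their weights. Hence, at every moment, the groups decoded from that node, if any, have weights $1,2,4,\dots,s$ for some $s$. Both analyses below use this fact.

\paragraph*{Correctness}
It suffices to show that the $2k$ smallest pairs of $C(v)$ are decoded. Every weight is at least $1$. So if the total weight stays below $4k$, then the range has fewer than $4k$ keys, and all of $C(v)$ is decoded.

Otherwise, let $\theta$ be the key of the last group decoded. Every undecoded group in the range has a key larger than $\theta$, so every candidate that is at most $\theta$ has been decoded. Consider a node $u$ whose decoded groups have weights $1,2,\dots,s$. These weights sum to less than $2s$. The $s$ smallest pairs of $N(u)$ are all at most $\theta$, because the last of them is the key of a decoded group. Summing over $u$, the number of candidates that are at most $\theta$ is at least half the total weight, and hence at least $2k$. They therefore include the $2k$ smallest candidates.

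\paragraph*{Time analysis}
Step~1 takes $O(m+k)$ time. Before the last group is decoded, the total weight is at most $4k-1$. If the last group has weight $s$, then the earlier groups of its node contribute $s-1$ to this total, so $s\le4k$. The final total weight is thus below $8k$. By Lemma~\ref{lem:code}, step~2 takes $O(k)$ time and produces fewer than $8k$ pairs. Step~3 then takes $O(k)$ time as well. This proves Theorem~\ref{thm:main}.

\section{Extensions}\label{sec:ext}

\paragraph*{Sorted output}
As in~\cite{BGPRS}, the definition of a query does not prescribe an output order. The solution of Section~\ref{sec:simple} can report by increasing distance within the same bounds. Its candidates arrive sorted, so we output the first $k$ that are not split. For the solution of Section~\ref{sec:linear}, sorting the answer gives $O(n)$ space and $O(m+k\log k)$ time. We may assume $k\le n$, so this is within bound~(iii), and within bound~(ii) for every fixed $\epsilon$.

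\paragraph*{Bounded distance}
Bille et al.~\cite[Section~8.2]{BGPRS} turn top-$k$ queries into queries with a distance bound by doubling $k$. Combined with Theorem~\ref{thm:main}, their argument gives optimal time.

\begin{corollary}
There is an index of $O(n)$ words that, given $P$ and $\beta$, reports all $\occ$ consecutive occurrences of $P$ of distance at most $\beta$ in $O(m+\occ)$ time.
\end{corollary}
\begin{proof}
Find the locus once. Run top-$k$ queries at this node for $k=1,2,4,\dots$, until the answer has fewer than $k$ pairs of distance at most $\beta$, and report those pairs. This happens at the first $k>\occ$, so the values of $k$ sum to $O(1+\occ)$.
\end{proof}

\section{Conclusion and Open Problems}

Keeping split pairs turns top-$k$ close consecutive occurrences queries into range queries on an array, and this array can be compressed to linear space without slowing the queries. One data structure thus gives all three trade-offs of Bille et al.

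We do not know whether linear space and $O(m+k)$ time are possible when the output must be sorted by distance. Our argument also does not apply to the $k$ \emph{farthest} consecutive occurrences, or to queries with a lower bound on the distance, because the largest candidates may all be split.

\end{document}
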